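\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\title[Maximality of the Hodge level: a short proof]{Maximality of the Hodge Level for Smooth Weighted Complete Intersections of General Type: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przyjalkowski proved that a smooth well formed weighted complete intersection of general type and of positive dimension has positive geometric genus, that is, maximal Hodge level. We give a short proof of this theorem. The geometric genus is a coefficient of the Hilbert series, and its positivity follows by induction from a three-term recurrence with nonnegative terms.
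\end{abstract}

\maketitle

\section{Introduction}

The width of the Hodge diamond of a smooth complex projective variety $X$ is measured by the \emph{Hodge level}
\[
h(X)=\max\{q-p\mid h^{p,q}(X)\ne0\},
\]
see~\cite{PSh20}. It is at most $n=\dim X$, and equality means that the geometric genus $p_g(X)=h^{0,n}(X)$ is positive. An ample canonical class does not guarantee this, as Mumford's fake projective plane~\cite{Mu79} shows.

For weighted complete intersections, Przyjalkowski and Shramov~\cite{PSh20} investigated the Fano case. In the case of general type, Przyjalkowski first established maximality of the Hodge level for intersections of Cartier divisors and in codimension two~\cite{Pr22}, and recently in full generality~\cite{Pr26}. The last paper shows that the Hilbert function of $X$ is positive from the degree of the canonical class onwards. For the degrees strictly above that of the canonical class, Yu~\cite[Lemma~3.1]{Yu26} has since found a brief argument. It does not reach the geometric genus, and for this boundary degree \cite[Remark~3.3]{Yu26} refers back to~\cite{Pr26}.

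This note gives a short proof in the boundary degree, that is, a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.1]{Pr26}}]\label{thm:main}
If $X$ is a smooth well formed weighted complete intersection of general type and $n=\dim X>0$, then $h^{0,n}(X)>0$. Equivalently, $h(X)=n$.
\end{theorem}

\begin{remark}
Quasismooth counterexamples exist in all dimensions above two~\cite[Proposition~4.3]{Pr22}. The step that fails for them is Proposition~\ref{prop:div}.
\end{remark}

With little extra work the method also recovers the non-vanishing in all higher degrees and the description of the case $p_g(X)=1$ from~\cite{Pr26}; see Corollaries~\ref{cor:higher} and~\ref{cor:one}.

The proof goes as follows. The Hilbert series of $X$ is $Q(t)/(1-t)^{n+1}$, where $Q$ is a product of factors $(1-t)^2+\lambda t$ with $\lambda>0$ and possibly of $1+t$, and $Q(1)\ge1$. This reduction, including the factorization and the use of integrality at $t=1$, is taken from~\cite{Pr26}. That paper then expands the series in the elementary symmetric functions of the numbers $\lambda$, compares $Q$ with $(1+t)^c(1-t+t^2)^r$ by Maclaurin's inequality, and treats the latter polynomial in four ranges of the parameters, one of which splits further by parity.

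We replace all of this by one induction, in which the order of the pole is allowed to vary. Let $g_\rho(Q)$ be the coefficient of $t^{\deg Q-\rho}$ in $Q(t)/(1-t)^\rho$, so that $p_g(X)=g_{n+1}(Q)$. If $R$ is obtained from $Q$ by removing the factor $(1-t)^2+\lambda t$, then
\[
g_\rho(Q)=g_{\rho-2}(R)+\lambda g_{\rho-1}(R)+\lambda g_\rho(R).
\]
Removing the factor with the smallest $\lambda$ preserves the condition $Q(1)\ge1$, and positivity follows. The coefficients $1,\lambda,\lambda$ are those of the quadratic factor expanded at $t=1$; their positivity is also what drives~\cite[Lemma~3.1]{Yu26}. Numerators with roots on the unit circle were treated one factor at a time by Rodriguez-Villegas~\cite{RV02}, in order to locate the zeros of Hilbert polynomials.

\medskip

In Section~2 we fix notation and list the standard facts that we need. Section~3 describes the numerator $Q$. The induction and the proof of Theorem~\ref{thm:main} occupy Section~4. Section~5, which is not needed for the theorem, contains the two corollaries.

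\section{Preliminaries}

Our reference for weighted complete intersections is~\cite{PSh26}. Let $X\subset\PP=\PP(a_0,\ldots,a_N)$ be given by a regular sequence of weighted homogeneous polynomials $f_1,\ldots,f_k$ of degrees $d_1,\ldots,d_k$. Write
\[
A=\C[x_0,\ldots,x_N]/(f_1,\ldots,f_k),\qquad n=N-k,\qquad \iota_X=\sum_{j=1}^k d_j-\sum_{i=0}^N a_i,
\]
where $A$ is graded by $\deg x_i=a_i$. One calls $X$ \emph{well formed} if any $N$ of the weights have greatest common divisor $1$ and $X\cap\operatorname{Sing}\PP$ has codimension at least two in $X$. From now on $X$ is as in Theorem~\ref{thm:main}.

There are isomorphisms $\omega_X\simeq\cO_X(\iota_X)$ and $H^0(X,\cO_X(m))\simeq A_m$; see~\cite[Theorem~5.3.2 and Corollary~5.1.13(i)]{PSh26}. Thus the general type assumption says that $\iota_X>0$, and
\begin{equation}\label{eq:pg}
h^{0,n}(X)=\dim A_{\iota_X}.
\end{equation}

We also need the usual divisibility condition satisfied by smooth well formed weighted complete intersections.

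\begin{proposition}[{\cite[Proposition~3.8.1]{PSh26}}]\label{prop:div}
Every integer $m>1$ divides at least as many of the degrees $d_j$ as of the weights $a_i$.
\end{proposition}

\section{Hilbert series and its numerator}

The standard formula for the Hilbert series of a quotient by a regular sequence~\cite[Lemma~A.2.15]{PSh26} can be written as
\begin{equation}\label{eq:hilb}
\sum_{m\ge0}\dim A_m\,t^m=\frac{Q_X(t)}{(1-t)^{n+1}},
\qquad\text{where}\quad
Q_X(t)=(1-t)^{n+1}\,\frac{\prod_{j=1}^k(1-t^{d_j})}{\prod_{i=0}^N(1-t^{a_i})}.
\end{equation}
Call a real polynomial $Q$ \emph{admissible} if $Q(1)\ge1$ and
\begin{equation}\label{eq:adm}
Q(t)=(1+t)^{\varepsilon}\prod_{\nu=1}^r\bigl((1-t)^2+\lambda_\nu t\bigr)
\qquad\text{with }\varepsilon\in\{0,1\},\ r\ge0,\ \lambda_\nu>0.
\end{equation}
Such a polynomial is monic, has constant term $1$, and satisfies $Q(1)=2^\varepsilon\lambda_1\cdots\lambda_r$.

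\begin{lemma}[{cf.~\cite[Sections~3 and~4]{Pr26}}]\label{lem:adm}
The function $Q_X$ is an admissible polynomial of degree $\iota_X+n+1$.
\end{lemma}

\begin{proof}
All zeros and poles of $Q_X$ in $\C$ are roots of unity. At a primitive $m$-th root of unity with $m>1$, its order of vanishing is the number of degrees divisible by $m$ minus the number of weights divisible by $m$. This is nonnegative by Proposition~\ref{prop:div}. Since $n+1+k=N+1$, the value at $t=1$ is $\prod d_j/\prod a_i>0$. So $Q_X$ is a polynomial, and~\eqref{eq:hilb} shows that it has degree $\iota_X+n+1$ and integer coefficients. Hence $Q_X(1)\ge1$.

As $Q_X(0)=1$, the polynomial $Q_X$ is a product of factors $1-\zeta t$ with $|\zeta|=1$ and $\zeta\ne1$. Pair each non-real $\zeta$ with $\bar\zeta$, and pair the copies of $\zeta=-1$ with each other. At most one factor $1+t$ is left over, and each pair gives
\[
(1-\zeta t)(1-\bar\zeta t)=(1-t)^2+|1-\zeta|^2\,t.\qedhere
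\]
\end{proof}

\section{Proof of Theorem 1.1}

Write $[t^m]F$ for the coefficient of $t^m$ in a power series $F$; it is zero for $m<0$. For a polynomial $Q$ of degree $q$ and an integer $\rho\ge0$, put
\[
g_\rho(Q)=[t^{q-\rho}]\,\frac{Q(t)}{(1-t)^\rho}.
\]

\begin{lemma}\label{lem:key}
Let $Q$ be an admissible polynomial of degree $q$. Then $g_\rho(Q)\ge0$ for all $\rho\ge0$, and the inequality is strict if $\rho\le q$ and $\rho\ne1$.
\end{lemma}

\begin{proof}
By definition, $g_0(Q)=g_q(Q)=1$, and $g_\rho(Q)=0$ for $\rho>q$. The number $g_1(Q)$ is the sum of all coefficients of $Q$ except the leading one, so $g_1(Q)=Q(1)-1\ge0$. This settles every case with $q\le2$. We argue by induction on $q$ and may assume that $2\le\rho<q$.

Let $\lambda$ be the smallest of the numbers $\lambda_\nu$ in~\eqref{eq:adm}, and write $Q=\bigl((1-t)^2+\lambda t\bigr)R$. Then $R$ is admissible of degree $q-2$: if $\lambda\le1$, then $R(1)=Q(1)/\lambda\ge1$, and otherwise $R(1)$ is a product of numbers greater than $1$. Since $t=t(1-t)+t^2$, we have
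\[
\frac{Q}{(1-t)^\rho}
=\frac{R}{(1-t)^{\rho-2}}
+\lambda t\,\frac{R}{(1-t)^{\rho-1}}
+\lambda t^2\,\frac{R}{(1-t)^{\rho}}.
\]
Taking the coefficient of $t^{q-\rho}$ gives
\begin{equation}\label{eq:rec}
g_\rho(Q)=g_{\rho-2}(R)+\lambda g_{\rho-1}(R)+\lambda g_\rho(R).
\end{equation}
By induction all three terms are nonnegative. One of the first two is positive, because $\rho-2$ and $\rho-1$ are at most $\deg R$ and are not both equal to $1$.
\end{proof}

\begin{remark}
The position of the roots alone does not give positivity here, in contrast with~\cite[Lemma~3.1]{Yu26}. The polynomial $Q=\bigl((1-t)^2+t/2\bigr)^2$ has all its roots on the unit circle, but $Q(1)=1/4$ and $g_3(Q)=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:adm}, the polynomial $Q_X$ is admissible of degree $\iota_X+n+1$. Hence~\eqref{eq:pg} and~\eqref{eq:hilb} give $h^{0,n}(X)=g_{n+1}(Q_X)$. Since $2\le n+1<\deg Q_X$, this number is positive by Lemma~\ref{lem:key}.
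\end{proof}

\section{Consequences of the proof}

We keep the assumptions of Theorem~\ref{thm:main}. The first corollary shows that the boundary degree controls all higher ones. It is the numerical input from which effective non-vanishing is deduced in~\cite[Corollary~5.3]{Pr26}.

\begin{corollary}[{cf.~\cite[Lemma~4.1]{Pr26}}]\label{cor:higher}
For all $m\ge\iota_X$ one has $h^0(X,\cO_X(m))\ge p_g(X)>0$.
\end{corollary}

\begin{proof}
Put $q=\deg Q_X$ and $c_\rho(m)=[t^m]\,Q_X(t)/(1-t)^\rho$. Clearly $c_0(m)\ge0$ for $m\ge q$. Suppose that $c_{\rho-1}(m)\ge0$ for $m\ge q-\rho+1$. Since $c_\rho(m)-c_\rho(m-1)=c_{\rho-1}(m)$, we get
\[
c_\rho(m)\ge c_\rho(q-\rho)=g_\rho(Q_X)\ge0\qquad\text{for } m\ge q-\rho.
\]
By induction this holds for all $\rho\ge1$. It remains to take $\rho=n+1$ and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[{\cite[Corollary~5.2]{Pr26}}]\label{cor:one}
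Suppose that no degree $d_j$ equals a weight $a_i$. Then $p_g(X)=1$ exactly when $X$ has multidegree $(6,6)$ in $\PP(1,2,2,3,3)$.
\end{corollary}

\begin{proof}
The induction in Lemma~\ref{lem:key} in fact gives $g_\rho(Q)\ge1$ for $\rho\le q$, $\rho\ne1$. Indeed, let $2\le\rho<q$. If $\rho\ne3$, the first term of~\eqref{eq:rec} is at least $1$ by induction. If $\rho=3$, then $g_2(R)\ge1$ by induction, and $R(1)+\lambda\ge2$ because $\lambda R(1)=Q(1)\ge1$. Therefore
\begin{equation}\label{eq:three}
g_3(Q)\ge R(1)-1+\lambda+\lambda g_3(R)\ge1.
\end{equation}

Now let $p_g(X)=1$, and take $Q=Q_X$ and $\rho=n+1$. A curve of general type has genus at least $2$, so $\rho\ge3$. For $\rho\ge4$ the first term of~\eqref{eq:rec} is at least $1$ and the second is positive, which is impossible. Hence $\rho=3$, and both inequalities in~\eqref{eq:three} are equalities. This forces $\lambda=R(1)=1$ and $g_3(R)=0$. Since $\deg R=\iota_X+1\ge2$, Lemma~\ref{lem:key} gives $\deg R=2$. Thus $Q_X=(1-t+t^2)^2$, and
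\[
\frac{\prod_j(1-t^{d_j})}{\prod_i(1-t^{a_i})}
=\frac{(1-t+t^2)^2}{(1-t)^3}
=\frac{(1-t^6)^2}{(1-t)(1-t^2)^2(1-t^3)^2}.
\]
The polynomials $1-t^m$ are multiplicatively independent, and none of them occurs in both products on the left. So the weights and degrees are as stated. Conversely, for these weights and degrees $\iota_X=1$ and $\dim A_1=1$.
\end{proof}

\end{document}
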